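\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}
\newtheorem*{notn}{Notation}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbf{F}}
\newcommand{\f}[1]{\mathfrak{#1}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title[Moufang $p$-loops are virtually groups]{Finitely generated
residually finite Moufang $p$-loops are virtually groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 20N05; Secondary 20F50, 20F40, 17D10}
\keywords{Moufang $p$-loops, associator subloop, Burnside problems,
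groups with triality, sandwich elements}

\begin{abstract}
Let $Q$ be a finitely generated, residually finite Moufang loop in
which every element has order a power of the prime $p$.  By the
examples of Golod and Grigorchuk, $Q$ may be infinite.  We show that
groups are essentially the only source of such examples: $Q$ has an
associative normal subloop of finite index.  More precisely, for odd
$p$ the associator subloop of $Q$ is finite, and for $p=2$ the same
holds for the normal subloop generated by the squares.  We assume
neither a bound on the orders of elements nor any additional law.  It
follows that a residually finite Moufang $p$-loop is locally finite if
and only if its subgroups are.  In particular, Zelmanov's theorems on
periodic pro-$p$ groups and on residually finite $p$-groups with a law
hold for Moufang loops, at every prime.
\end{abstract}

\maketitle

\section{Introduction}
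\label{sect:intro}

A loop is {\it Moufang\/} if it satisfies $(xy)(zx)=x((yz)x)$.  Any two
elements of a Moufang loop generate a group, so orders of elements make
sense, and we speak of a {\it $p$-loop\/} when all of them are powers
of the prime $p$.  Finite Moufang $p$-loops are centrally nilpotent
(Glauberman and Wright~\cite{Gl,GW}).  In class~2, Hsu~\cite{Hsu}
proved that the associator is an alternating trilinear function of
exponent dividing~6, and that every alternating trilinear form over
$\F_2$ or $\F_3$ occurs.  One consequence, which parallels a theorem
of Bruck on commutative Moufang loops~\cite[Ch.\ VIII]{Br}, is that a
finitely generated Moufang loop of class~2 has a finite associator
subloop.  Such a loop differs from a group by a finite amount.

When the class is not bounded we meet the Burnside problems.  There
are infinite, finitely generated, residually finite $p$-groups
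(Golod~\cite{Go}, Grigorchuk~\cite{Grig}).  On the other hand,
Zelmanov proved that such a group must be finite if it has finite
exponent~\cite{Z1,Z2}, if it lies in a periodic pro-$p$
group~\cite{Z3}, or if it satisfies any nontrivial law~\cite{Z4}.  For
Moufang loops, the first of these statements (the restricted Burnside
problem) was proved by Grishkov~\cite{Gr} for prime exponent $p\ne3$,
by Nagy~\cite{Na} for exponent~3, and by Grishkov, Sabinina and
Zelmanov~\cite{GSZ} for exponent $p^n$ with $p>3$.

Behind these results lies a more basic question: can nonassociativity
produce infinite $p$-loops that do not already come from groups?  We
show that, in the residually finite case, it cannot.  Write $Q^*$ for
the associator subloop of $Q$, and $Q^2$ for the normal subloop
generated by the squares.  (Terminology is collected in
Section~\ref{sect:background}.)

\begin{mainthm}\label{main:virtual}
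Let $Q$ be a finitely generated, residually finite Moufang $p$-loop.
\begin{enumerate}
\item If $p$ is odd, then $Q^*$ is finite, and the nucleus of $Q$ has
finite index.
\item If $p=2$, then $(Q^2)^*$ is finite.
\end{enumerate}
In both cases, $Q$ has an associative normal subloop of finite index.
\end{mainthm}

The passage to $Q^2$ is necessary, and so is periodicity
(Examples~\ref{exmp:chein} and~\ref{exmp:octonion}).  Main
Theorem~\ref{main:virtual} reduces local finiteness questions about
these loops to the same questions about groups.

\begin{mainthm}\label{main:local}
A residually finite Moufang $p$-loop is locally finite if and only if
all of its associative subloops are locally finite.  In particular,
for every prime $p$:
\begin{enumerate}
\item A pro-$p$ Moufang loop whose elements have finite order is
locally finite.
\item A residually finite Moufang $p$-loop that satisfies a nontrivial
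group law in two variables is locally finite.
\item For all $m$ and $n$, there are only finitely many finite
$m$-generated Moufang loops of exponent $p^n$.
\end{enumerate}
\end{mainthm}

Part (3) contains the theorem of~\cite{GSZ}, which is the closest
earlier work and from which we take the use of the Zassenhaus Lie
algebra of a group with triality.  There the exponent supplies a
polynomial identity.  In our setting no identity is given, and the
tangent algebra need not satisfy one.  We show that the Moufang law
itself forces an identity on the part that sees the associators, in
the spirit of Kleinfeld's work on alternative rings~\cite{Kl} and
Filippov's on Malcev algebras~\cite{Fi1,Fi2}.  There are two further
difficulties.  First, associativity of a tangent algebra does not
imply associativity of the loop.  Second, at the primes 2 and~3, as
Hsu's theorem already shows, the associator is not determined by the
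commutator, so Malcev algebras do not describe it.

The paper is organized as follows.
\begin{description}
\item[Section~\ref{sect:reflections}] We filter an arbitrary finitely
generated Moufang loop by means of the group generated by its
reflections $u\mapsto xu^{-1}x$.  The reflections turn out to be
sandwich elements modulo an ideal that we can control.  This shows that
the resulting graded object is finitely generated under commutators
and squares alone.
\item[Section~\ref{sect:two}] We deduce Main
Theorem~\ref{main:virtual} for $p=2$.
\item[Sections~\ref{sect:tangent}--\ref{sect:odd}] For odd $p$, we
find nuclear elements in the tangent algebra, prove a nilpotence
theorem, and apply it to a subdirect product of $Q$ and a free group.
\item[Section~\ref{sect:local}] We prove Main
Theorem~\ref{main:local} and discuss the hypotheses.
\end{description}

\section{Background and notation}
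\label{sect:background}

\begin{notn}
Permutations and group automorphisms act on the right, and linear
operators act on the left.  In a loop, commutators and associators are
defined by $xy=(yx)[x,y]$ and $(xy)z=(x(yz))(x,y,z)$.  The {\it
associator subloop\/} $Q^*$ is the smallest normal subloop with $Q/Q^*$
associative.  The {\it nucleus\/} consists of the elements that
associate with all others.  We put $uL_x=xu$, $uR_x=ux$ and
$P_x=L_xR_x$.
\end{notn}

We use the following facts about Moufang loops from
Bruck~\cite[Chs.\ VII, VIII]{Br}.
\begin{itemize}
\item[(M1)] (Moufang's theorem.)  If $(x,y,z)=1$, then $\gen{x,y,z}$
is a group.
\item[(M2)] If $(x,y,z)$ is central in $\gen{x,y,z}$, then
$(x,y,z)=(y,z,x)=(y,x,z)^{-1}$.
\item[(M3)] Every inner mapping $\theta$ preserves powers and has a
{\it companion\/} $c$.  This means that $\theta$ is an isomorphism
onto the loop with product $x*y=(x(yc))c^{-1}$.  The mappings
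$T_x=L_x^{-1}R_x$ and $R_{x,y}=R_xR_yR_{xy}^{-1}$ have companions
$x^{-3}$ and $[x,y]$.
\item[(M4)] A Moufang loop of exponent 2 is an abelian group.  A
3-generated commutative Moufang loop of exponent 3 has order at
most~81.
\end{itemize}

\begin{defn}
Let $S=\gen{\sigma,\rho}$ be the symmetric group of degree~3, with
$\sigma^2=\rho^3=1$.  A group $G$ on which $S$ acts is a {\it group
with triality\/} if $aa^\rho a^{\rho^2}=1$ for all $a$ in
$M(G)=\{g^{-1}g^\sigma: g\in G\}$.
\end{defn}

The following facts go back to Glauberman~\cite{Gl} and
Doro~\cite{Do}; see also \cite[\S3]{GZ}.
\begin{itemize}
\item[(T1)] For $a\in M(G)$, the elements $a,a^\rho,a^{\rho^2}$
commute.  The set $M(G)$ is a Moufang loop under
$a\cdot b=a^{-\rho}ba^{-\rho^2}=b^{-\rho^2}ab^{-\rho}$, with the same
powers as in $G$.  Every Moufang loop arises in this way.
\item[(T2)] An element $g\in G$ acts on $M(G)$ by
$u\mapsto g^{-1}ug^\sigma$.  For $a\in M(G)$, the elements $a^\rho$,
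$a^{\rho^2}$, $a^{-1}$ act as $L_a$, $R_a$, $P_a$.
\item[(T3)] If $A\subseteq M(G)$, then $\gen{A\cup A^\rho}$ is
$S$-invariant, and its loop is the subloop generated by $A$.  If $K$
is normal and $S$-invariant, then $M(K)=K\cap M(G)$ and
$M(G/K)\cong M(G)/M(K)$.
\item[(T4)] A finite Moufang $p$-loop is $M(G)$ for a finite $p$-group
$G$.  In particular, its translations generate a $p$-group.
\end{itemize}
From (T1) and (T2) we read off two identities valid in all Moufang
loops:
\begin{equation}\label{eq:translations}
P_{xy}=R_xP_yL_x,\qquad L_{xy}=R_x^{-1}L_yP_x .
\end{equation}

We turn to Lie methods (see \cite[Ch.\ 12]{DDMS}).  If
$G=G_1\ge G_2\ge\cdots$ satisfies $[G_i,G_j]\le G_{i+j}$ and
$G_i^p\le G_{pi}$, then $\bigoplus G_k/G_{k+1}$ is a restricted Lie
algebra over $\F_p$.  The {\it Zassenhaus series\/}
$G_k=G\cap(1+\omega^k)$, where $\omega$ is the augmentation ideal of
$\F_pG$, is such a series.  Its algebra $L(G)$ is generated, as a
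restricted algebra, by its component of degree~1, and
$\bigoplus\omega^k/\omega^{k+1}$ is the restricted enveloping algebra
of $L(G)$ \cite{Qu}.  If $G$ is free, then $L(G)$ is a free restricted
Lie algebra.  We also use three elementary facts.
\begin{itemize}
\item[(L1)] The restricted subalgebra generated by an ordinary
subalgebra is spanned by the $p^j$-th powers ($j\ge0$) of the members
of any spanning set of the latter.
\item[(L2)] A finite-dimensional Lie algebra of operators that is
spanned by nilpotent operators generates a finite-dimensional
associative algebra (by the Poincar\'e--Birkhoff--Witt theorem).
\item[(L3)] An infinite-dimensional graded algebra generated by a
finite-di\-men\-sional component of degree~1 has a {\it just
infinite\/} quotient: an infinite-dimensional graded quotient in which
every nonzero graded ideal contains all components of large degree.
(Apply Zorn's lemma.  Graded ideals of finite codimension are finitely
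generated as ideals.)
\end{itemize}

An element $c$ of a Lie algebra is a {\it sandwich\/} if $(\ad c)^2=0$
and $\ad c\,\ad y\,\ad c=0$ for all $y$.  Outside characteristic~2, the
first condition implies the second.  The next two theorems hold over
every field.

\begin{thm}[Kostrikin and Zelmanov \cite{KZ}]\label{thm:KZ}
A Lie algebra generated by finitely many sandwiches is nilpotent.
\end{thm}

\begin{thm}[Zelmanov \cite{Z4}]\label{thm:Z}
Suppose that a Lie algebra satisfies a nontrivial polynomial identity,
and has a finite generating set such that the generators and all
iterated commutators in them are ad-nilpotent.  Then it is nilpotent.
\end{thm}

\section{Reflections and squares}
\label{sect:reflections}

\begin{notn}
In this section $Q$ is any finitely generated Moufang loop.  Let
$uJ=u^{-1}$, and let $S_x=JP_x$ be the {\it reflection\/}
$u\mapsto xu^{-1}x$.  Let $\Gamma$ be the group generated by $J$ and
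all translations, $H$ the stabilizer of 1 in $\Gamma$, and $W$ the
subgroup generated by the reflections.
\end{notn}

By \eqref{eq:translations} and $JL_gJ=R_g^{-1}$, we have
\begin{equation}\label{eq:equivariance}
\gamma^{-1}S_x\gamma=S_{x\gamma}\qquad(\gamma\in\Gamma).
\end{equation}
Hence $W$ is normal in $\Gamma$, and $H$ centralizes $J=S_1$.

\begin{defn}\label{defn:Qk}
Let $(W_k)$ be the Zassenhaus series of $W$ for the prime~2.  The
orbits of $W_k$ on $Q$ are permuted by $\Gamma$, so they are the cosets
of a normal subloop $Q_k=1W_k$.  Let $\Gamma_k$ be the kernel of the
action of $\Gamma$ on $Q/Q_k$.
\end{defn}

We have $W_k\le\Gamma_k$ and $\Gamma_k=(H\cap\Gamma_k)W_k$.  The
reflections of a quotient of $Q$ are all trivial exactly when that
quotient has exponent dividing~2, so $Q_1=Q^2$.  By (M4), $Q/Q_1$ is a
finite elementary abelian group, and $H\le\Gamma_1$.

\begin{thm}\label{thm:squares}
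The factors $Q_k/Q_{k+1}$ are finite elementary abelian $2$-groups,
and
\[
[Q_i,Q_j]\subseteq Q_{i+j+1},\qquad
(Q_i,Q_j,Q_l)\subseteq Q_{i+j+l+1},\qquad
g^2\in Q_{2i}\ \ (g\in Q_i).
\]
Moreover, there is $k_0$ such that for $k\ge k_0$ the group
$Q_k/Q_{k+1}$ is generated by commutators from the sets $[Q_i,Q_j]$
with $i+j+1=k$ and, if $k$ is even, squares of elements of $Q_{k/2}$.
\end{thm}

The point of the last assertion is that associators are not needed as
generators.  We need two lemmas.

\begin{lem}\label{lem:series}
We have $[\Gamma_k,\Gamma_l]\le\Gamma_{k+l}$ and
$\Gamma_k^2\le\Gamma_{2k}$.  The group $H\cap\Gamma_k$ acts trivially
on $Q_l/Q_{k+l}$.
\end{lem}
\begin{proof}
Let $\gamma\in\Gamma_k$ and $x\in Q$, so that $x\gamma=xw$ for some
$w\in W_k$.  By \eqref{eq:equivariance},
$S_x^\gamma=S_x^w\in S_xW_{k+1}$.  Thus $\gamma$ acts trivially on
$W/W_{k+1}$.  It therefore acts trivially on $\omega/\omega^{k+1}$ in
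$\F_2W$, and hence on each $\omega^l/\omega^{k+l}$.  So
$[W_l,\Gamma_k]\le W_{k+l}$.

If $\gamma'\in\Gamma_l$ and $x\gamma'=xw'$ with $w'\in W_l$, then
$x\gamma\gamma'=xw'w^{\gamma'}\in xw'wW_{k+l}$.  Comparing with
$x\gamma'\gamma$ gives the first inclusion, and taking
$\gamma'=\gamma$ gives the second.  Finally, if
$\gamma\in H\cap\Gamma_k$ and $w'\in W_l$, then
$1w'\gamma=1w'^{\gamma}\in1w'W_{k+l}$.
\end{proof}

So $\f g=\bigoplus_{k\ge1}\Gamma_k/\Gamma_{k+1}$ is a restricted Lie
algebra over $\F_2$, on which $\Gamma$ acts by conjugation.  The
subgroups $H\cap\Gamma_k$ define a restricted subalgebra $\f h$.  For
$g\in Q_k$, let $v(g)\in\f g_k$ be the class of $L_g$, and put
$V_k=v(Q_k)$ and $V=\bigoplus V_k$.  Since
$\gamma\in(H\cap\Gamma_k)L_{1\gamma}$ for $\gamma\in\Gamma_k$, every
element of $\f g_k$ is the sum of an element of $\f h_k$ and an element
of $V_k$.  For the class of $\gamma$, the latter is $v(1\gamma)$.

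\begin{lem}\label{lem:abelian}
The map $v$ induces isomorphisms $Q_k/Q_{k+1}\cong V_k$, and
$\f g=\f h\oplus V$.  The subspace $V$ is an abelian restricted
subalgebra and is fixed elementwise by $\Gamma$.  Furthermore, the three
inclusions of Theorem~\ref{thm:squares} hold.
\end{lem}
\begin{proof}
As $H\le\Gamma_1$, Lemma~\ref{lem:series} shows that $Q_k/Q_{k+1}$ is
central in $Q/Q_{k+1}$.  So for $g\in Q_k$ we have $L_g\equiv R_g$
modulo $\Gamma_{k+1}$, and this class is multiplicative in $g$ and
commutes with all translations.  It commutes with $J$ because
$J\in\Gamma_1$.  Also $L_{g^2}=L_g^2\in\Gamma_{2k}$, so $g^2\in Q_{2k}$
and $v(g)^{[2]}=v(g^2)$.

Let $g\in Q_i$ and $h\in Q_j$.  Then $T_h\in H\cap\Gamma_{j+1}$, so
$[g,h]\in Q_{i+j+1}$ by Lemma~\ref{lem:series}.  Hence
$L_{gh}\equiv L_{hg}$ modulo $\Gamma_{i+j+1}$.  By
\eqref{eq:translations},
\[
L_{gh}=L_h[L_h,R_g]L_g,\qquad L_{hg}=L_g[L_g,R_h]L_h .
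\]
Each of $[L_g,L_h]$, $[L_h,R_g]$ and $[L_g,R_h]$ has class
$[v(g),v(h)]$ in $\f g_{i+j}$.  Thus $3[v(g),v(h)]=0$, and $V$ is
abelian.  It follows that $[L_g,R_h]\in H\cap\Gamma_{i+j+1}$, and
Lemma~\ref{lem:series} gives the inclusion for associators.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:squares}]
Let $s_x\in\f g_1$ be the class of $S_x$, and put $s=s_1$.  By
\eqref{eq:equivariance}, $s_x$ depends only on $xQ_1$, so the $s_x$
form a finite $\Gamma$-orbit.  Let $\f w$ be the ordinary subalgebra
they generate, and $\hat{\f w}$ the restricted one.  Since
$\Gamma_k=(H\cap\Gamma_k)W_k$, we have $\f g=\f h+\hat{\f w}$.  In
particular each $V_k$ is finite.

As $[\f h,s]=0$, we get $[\f g,s]=[\hat{\f w},s]\subseteq\f w$.
Conjugating, we get $[\f g,s_x]\subseteq\f w$, so $\f w$ is an ideal.
Thus $\f h+\f w$ is a subalgebra, equal to $\f h\oplus V'$ for a graded
subspace $V'$ of $V$, and it generates $\f g$ as a restricted algebra.
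By (L1),
\begin{equation}\label{eq:powers}
V\text{ is spanned by the $2^j$-th powers of homogeneous elements of }V'.
\end{equation}

Put $\f t=[\f g,s]=[V,s]$ and
\[
\f p=\f h+\f t+[\f t,\f g]=\f h+[V,s]+[[V,s],V].
\]
The first expression shows that $\f p$ is invariant under $\ad\f h$.
Write $\f p=\f h\oplus E$ with $E\subseteq V$, and let $\f i$ be the
ideal of $\f g$ generated by $E$.  For enveloping algebras we have
$U(\f g)=U(\f h)U(V)$, and $[V,E]=0$.  Therefore
\[
\f i=U(\f h)E\subseteq\f p .
\]
Moreover $\f i$ is $\Gamma$-invariant, since $\Gamma$ fixes $E$.

Now $J^2=1$ gives $(\ad s)^2=0$, and for $y,z\in\f g$ we have
\[
[s,[y,[s,z]]]\in[s,\f p]=[s,E]\subseteq\f i .
\]
So $s$ is a sandwich modulo $\f i$, and so are its conjugates $s_x$.
By Theorem~\ref{thm:KZ}, $\f w_k\subseteq\f i\subseteq\f p$ for large
$k$.  Hence $V'_k\subseteq E$ for large $k$.

It remains to compute $E_k$ for $k\ge3$.  For $g\in Q_i$, the element
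$[v(g),s]$ is the class of $[L_g,J]=P_g^{-1}$ in degree $i+1$.  Its
$V$-component is the class of $g^{-2}$ in $Q_{i+1}/Q_{i+2}$, which is
trivial for $i\ge2$.  For $h\in Q_j$, the $V$-component of
$[[v(g),s],v(h)]$ is the class of $1[P_g,L_h]=hgh^{-1}g^{-1}$ in degree
$i+j+1$.  So $E_k$ is spanned by commutators of the required kind, and
\eqref{eq:powers} finishes the proof.
\end{proof}

\begin{rem}
The idea that $s$ should be a sandwich was suggested by the
construction of Cantarini and Kac~\cite{CK}, in which the product of an
$n$-Lie algebra becomes an element of top degree in a graded Lie
superalgebra.
\end{rem}

\section{Associators in Moufang 2-loops}
\label{sect:two}

\begin{notn}
We keep the series $(Q_k)$, put $P=Q_1=Q^2$, and identify $V$ with
$\bigoplus Q_k/Q_{k+1}$.
\end{notn}

An element of $P^*$ may lie much deeper in $(Q_k)$ than its expression
in associators suggests.  We therefore give $P^*$ a filtration of its
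own.

\begin{defn}
Let $D_k=P^*$ for $k\le4$.  For $k>4$, let $D_k$ be the smallest normal
subloop of $P$ containing
\begin{enumerate}
\item the sets $(Q_i,Q_j,Q_l)$ with $i+j+l+1\ge k$;
\item the sets $[D_i,Q_j]$ with $4\le i<k$ and $i+j+1\ge k$;
\item the squares of the elements of $D_i$, for $4\le i<k\le 2i$.
\end{enumerate}
\end{defn}

By induction, $D_{k+1}\subseteq D_k\subseteq Q_k$.  Let $(U_k)$ denote
either $(Q_k)_{k\ge1}$ or $(D_k)_{k\ge4}$.  In both cases
$U_k\subseteq Q_k$ and
\begin{equation}\label{eq:weights}
[U_i,Q_j]\subseteq U_{i+j+1},\quad
(Q_i,Q_j,Q_l)\subseteq U_{i+j+l+1},\quad
u^2\in U_{2i}\ \ (u\in U_i).
\end{equation}
In particular, $U_k$ is central in $P$ modulo $U_{k+2}$, and
$\gr U=\bigoplus U_k/U_{k+1}$ is a vector space over $\F_2$.  We write
$I=\gr D$.

The loop commutator induces a bilinear map $V\times\gr U\to\gr U$.
Indeed, for $g,g'\in Q_j$ and $u,u'\in U_i$, the triples $g,g',u$ and
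$g,u,u'$ generate groups modulo $U_{i+j+2}$, by \eqref{eq:weights} and
(M1), and the commutators $[u,g]$ are central there.  We denote this
map by $[v,w]$ on $V$ and by $v\cdot r$ on $I$, and by a bracket when
treating both at once.  (From now on brackets in $V$ refer to this
operation, and not to the trivial one of Lemma~\ref{lem:abelian}.)

\begin{lem}\label{lem:derivation}
Let $d\ge2$, and let $\theta$ be an inner mapping of $P$ with a
companion $c\in Q_{d-1}$.  Suppose that $g^{-1}(g\theta)\in U_{i+d}$
for all $i\ge1$ and $g\in Q_i$.  Then $g\mapsto g^{-1}(g\theta)$
induces a linear map $\delta:V\to\gr U$ such that
\[
\delta[v,w]=[\delta v,w]+[v,\delta w].
\]
If $g\in Q_i$, then $\delta$ kills the class of $g^2$ in $V_{2i}$.
\end{lem}
\begin{proof}
For $g,g'\in Q_i$ we have $(g\theta,g'\theta,c)\in U_{2i+d}$.  So (M3)
gives $(gg')\theta\equiv(g\theta)(g'\theta)$ modulo $U_{i+d+1}$, and
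$\delta$ is well defined and linear.

Let $g\in Q_i$ and $h\in Q_j$, put $k=i+j+1+d$, and work modulo
$U_{k+1}$.  Write $x=g\theta=gn$ and $y=h\theta=hn'$, with
$n\in U_{i+d}$ and $n'\in U_{j+d}$.  The associator $z=(x,y,c)$ lies in
$U_{k-1}$, so it is central and $z^2=1$.  By (M2), $x*y=(xy)z$ and
$y*x=(yx)z$.  Since $(yx,[x,y],c)\in U_{k+1}$, we get
$(y*x)*[x,y]=x*y$.  Therefore $[g,h]\theta=[x,y]$.

By \eqref{eq:weights}, the triples $g,n,y$ and $g,h,n'$ generate
groups.  The usual commutator expansions, together with
\eqref{eq:weights}, give
\[
[x,y]=[g,y][n,y]=[g,h][g,n'][n,h],
\]
which is the derivation rule.  Finally, in the group $\gen{g,n}$ we
have $(g^2)\theta=(gn)^2\in g^2U_{2i+d+1}$.
\end{proof}

\begin{prop}\label{prop:module}
$V$ is a Lie algebra and $I$ is a $V$-module.  The associator induces
an alternating trilinear map $a:V^3\to I$ satisfying
\begin{equation}\label{eq:trider}
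a([u,v],y,z)=u\cdot a(v,y,z)+v\cdot a(u,y,z).
\end{equation}
There is a finitely generated graded subalgebra $\f k$ of $V$ with the
following property.  If $I'$ is the $\f k$-submodule generated by
$a(\f k,\f k,\f k)$, then $I$ is spanned by the classes of the elements
$r^{2^j}$ $(j\ge0)$, where $r$ represents a homogeneous element of $I'$.
\end{prop}
\begin{proof}
Apply Lemma~\ref{lem:derivation} to $\theta=T_f$, with $f\in U_l$ and
$d=l+1$.  This gives the Jacobi identity for $U=Q$ and the module
identity for $U=D$.  Then apply it to $\theta=R_{f,e}$, with
$f\in Q_l$, $e\in Q_n$, $d=l+n+1$ and $U=D$.  This gives
\eqref{eq:trider} and linearity of $a$ in the first variable.  By (M2),
$a$ is symmetric, and it is alternating because two elements generate a
group.

By the last assertion of Lemma~\ref{lem:derivation}, the classes of
squares are central in $V$, act trivially on $I$, and annihilate $a$.
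Let $\f k$ be generated by the $V_k$ with $k<k_0$.
Theorem~\ref{thm:squares} and induction show that $V$ is spanned by
$\f k$ and the classes of squares.

By construction, $I_k$ is spanned by values of $a$, by elements
$v\cdot r$, and by squares from $I_{k/2}$.  Squaring is an additive map
$I_i\to I_{2i}$.  Its values are killed by $V$, because for $r\in D_i$
and $g\in Q_j$ we have $[r^2,g]=[r,g][[r,g],r][r,g]\in D_{2i+j+2}$.
The last assertion follows by induction on $k$.
\end{proof}

The next result supplies the polynomial identity.  Equation
\eqref{eq:four} in its proof is the characteristic~2 form of a known
identity for skew-symmetric biderivations (see~\cite{BZ}).

\begin{prop}\label{prop:kleinfeldtwo}
Let $\f k$ be a Lie algebra over $\F_2$ generated by a finite set $X$,
and let $I'$ be a $\f k$-module generated by the values of an
alternating trilinear map $a$ satisfying \eqref{eq:trider}.  Then there
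is $n$ such that $[x,y]^nI'=0$ for all $x,y\in\f k$.
\end{prop}
\begin{proof}
Expand $a([x,y],[z,w],e)$ by \eqref{eq:trider} in the two possible
orders.  We obtain
\begin{multline}\label{eq:four}
[x,z]\cdot a(y,w,e)+[x,w]\cdot a(y,z,e)\\
+[y,z]\cdot a(x,w,e)+[y,w]\cdot a(x,z,e)=0.
\end{multline}
Let $F_j$ be the span of the elements $t_1\cdots t_i\cdot a(x,y,z)$
with $i\le j$ and all arguments in $\f k$.

{\it Step 1: $I'=F_{|X|}$.}  Let $j>|X|$, and let
$f(t_1,\dots,t_j,x,y,z)$ be the class of $t_1\cdots t_j\cdot a(x,y,z)$
in $F_j/F_{j-1}$.  It is symmetric in the $t_i$, and by
\eqref{eq:trider} it is unchanged when $t_j$ and $x$ are exchanged.
Hence $f$ is alternating in all $j+3$ arguments.  We show that $f$
vanishes on left-normed monomials in $X$, by downward induction on the
number $r$ of arguments of length~1.  If $r>|X|$, two arguments
coincide.  Otherwise there are three longer arguments $[x,z]$, $y$,
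$w$, with $x\in X$.  By \eqref{eq:four},
\begin{multline*}
f([x,z],y,w,\dots)=f(z,y,[x,w],\dots)\\
+f(x,[y,z],w,\dots)+f(x,[y,w],z,\dots).
\end{multline*}
The last two terms vanish by induction.  Repeating this, we shorten the
first argument to length~1, and induction applies again.  So
$F_j=F_{j-1}$.

{\it Step 2: for each $j$ there is $n$ such that, identically,}
\begin{equation}\label{eq:steptwo}
[x,y]^n\,t_1\cdots t_j\cdot a(x,y,v)=0.
\end{equation}
Put $h=[x,y]$ and $\Delta v=a(x,y,v)$.  Setting $z=x$ and $e=y$ in
\eqref{eq:four} gives $h\cdot\Delta v=0$, and \eqref{eq:trider} gives
$\Delta h=0$.  Hence $\Delta[h,u]=0$, and
\[
0=h\cdot\Delta[u,v]=[h,u]\cdot\Delta v+[h,v]\cdot\Delta u .
\]
Replacing $u$ by $[h,u]$, we find that $(\ad h)^2\f k$ kills
$\Delta\f k$.

Let $\delta_s$ be the derivation $(\ad h)^{2^s}$, and $C_s$ the
subalgebra generated by $\delta_s\f k$.  Then $C_1$ kills $\Delta\f k$,
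and $C_{s+1}\subseteq C_s$.  Also $[C_{s+1},\f k]\subseteq C_s$, because
$[\delta_s^2u,t]=\delta_s[\delta_su,t]+[\delta_su,\delta_st]$.  Now
\[
h^{2^s}t_1\cdots t_j\cdot\Delta v
=\sum_it_1\cdots(\delta_st_i)\cdots t_j\cdot\Delta v .
\]
If $s\ge j$, moving $\delta_st_i$ to the right produces only terms in
which an element of $C_1$ acts on $\Delta v$.  This proves
\eqref{eq:steptwo}.

{\it Step 3.}  Step 2 remains valid after extending scalars to a
polynomial ring.  Substitute $x+\lambda x'$ for $x$ in
\eqref{eq:steptwo} and take the coefficient of $\lambda$.  This
expresses $h^nt_1\cdots t_j\cdot a(x',y,v)$ as a sum of terms
$t'_1\cdots t'_{n+j}\cdot a(x,y,v)$, which by Step~2 are killed by a
further fixed power of $h$.  So \eqref{eq:steptwo} holds, with a larger
$n$, for $a(x',y,v)$ in place of $a(x,y,v)$.  The same argument applied
to $y+\lambda y'$ in this new identity gives it for $a(x',y',v)$.  Thus
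a fixed power of $[x,y]$ kills $F_j$, and Step~1 completes the proof.
\end{proof}

\begin{proof}[{\bf Proof of Main Theorem \ref{main:virtual} for $p=2$}]
In a finite quotient of $Q$ the reflections generate a 2-group, by
(T4).  Hence $\bigcap Q_k=1$.

Let $g\in Q_j$ have class $v\in V_j$, and let $r\in D_i$.  We have
$[r,g^2]=[r,g]^2[[r,g],g]$.  Induction on $s$ and \eqref{eq:weights}
show that $[r,g^{2^s}]$ lies in $D_{i+2^s(j+1)}$ and represents
$v^{2^s}$ applied to the class of $r$.  Since $g$ has 2-power order,
$v$ acts nilpotently on $I$.

By Proposition~\ref{prop:kleinfeldtwo}, the image of $\f k$ in
$\operatorname{End}(I')$ satisfies a polynomial identity.  By
Theorem~\ref{thm:Z}, it is finite-dimensional.  By \eqref{eq:trider},
the module $I'$ is generated by the values of $a$ on the generators of
$\f k$, so (L2) shows that $I'$ is finite-dimensional.  As the elements
of $Q$ have 2-power order, Proposition~\ref{prop:module} now shows that
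$I$ is finite-dimensional.

So the series $(D_k)$ has finite factors and is eventually constant.
Since $D_k\subseteq Q_k$, it reaches~1, and $P^*$ is finite.  For large
$k$ we then have $Q_k\cap P^*=1$, so $Q_k$ is an associative normal
subloop of finite index.
\end{proof}

\section{The tangent algebra for odd primes}
\label{sect:tangent}

\begin{notn}
In Sections~\ref{sect:tangent}--\ref{sect:odd}, $p$ is odd, and $G$ is
a group with triality generated by finitely many elements of $M(G)$ and
their images under $\rho$.  Let $X\subseteq L_1$ be the span of the
classes of these elements of $M(G)$ in $L=L(G)$.  Let $\f m$ be the
$(-1)$-eigenspace of $\sigma$ on $L$.  Its homogeneous elements are the
classes of elements of $M(G)$.  For $x\in\f m$, put $x_1=x$,
$x_2=x^\rho$ and $x_3=x^{\rho^2}$, so that $x_1+x_2+x_3=0$.
\end{notn}

We pass from laws of $G$ to identities of $L$ by Higman's method of
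linearization~\cite{Hi}; compare \cite[\S4]{GSZ}.

\begin{lem}\label{lem:linearize}
Let $w(a,b)$ be a word in $a,b$ and their images under $S$, with
$w(a,b)=1$ for all $a,b\in M(G)$.  Let $d,e\le2$.  Suppose that every
monomial in the Magnus expansion of $w-1$ has degree at least $d$ in
the letters coming from $a$, and at least $e$ in those coming from $b$,
and that the part of bidegree $(d,e)$ is a Lie polynomial $f$.  Then
$f$ and its linearizations vanish on $\f m$.
\end{lem}
\begin{proof}
Substitute $a=[g_1\cdots g_d,\sigma]$ and $b=[h_1\cdots h_e,\sigma]$,
where the $g_i$ and $h_j$ represent homogeneous elements of $\f m$.  In
$\F_pG$, form the alternating sum of the relations $w-1=0$ obtained by
deleting subsets of these $d+e$ elements.  Only monomials involving all
$d+e$ elements survive.  Those of length $d+e$ give a nonzero multiple
of the full linearization of $f$, and the longer ones lie in a higher
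power of $\omega$.  So the full linearization vanishes, and $d!\,e!$ is
invertible.
\end{proof}

The law $[a,a^\rho]=1$ shows that $x_1,x_2,x_3$ commute, and that
$[x_i,y_j]=[x_j,y_i]$ for $i\ne j$.

\begin{defn}
For $x,y,z\in\f m$, put
\begin{gather*}
\kappa(x,y)=[x_2,y_3],\qquad t(x)=x_2-x_3,\\
x\circ y=[t(x),y],\qquad a(x,y,z)=[\kappa(x,y),z].
\end{gather*}
Both $\kappa(x,y)$ and $t(x)$ are fixed by $\sigma$, so $x\circ y$ and
$a(x,y,z)$ lie in $\f m$.  We write $\Lambda_x$ for the operator
$y\mapsto x\circ y$ on $\f m$.
\end{defn}

Let $\kappa_1=\kappa(x,y)$, $\kappa_2=\kappa_1^\rho=[x_3,y_1]$ and
$\kappa_3=\kappa_1^{\rho^2}=[x_1,y_2]$.  These are skew-symmetric in
$x,y$, and $\sigma$ exchanges $\kappa_2$ and $\kappa_3$.  Direct
expansion gives $x\circ y=\kappa_3-\kappa_2$ and
\begin{align}
[x,y]&=-\kappa_2-\kappa_3=t(x\circ y)-2\kappa(x,y),\label{eq:bracket}\\
[t(x),t(y)]&=t(x\circ y)-6\kappa(x,y).\label{eq:tt}
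\end{align}

\begin{prop}\label{prop:malcev}
The function $a$ is alternating, and
\begin{equation}\label{eq:malcev}
a(x,x\circ y,z)=a(x,y,x\circ z)=-x\circ a(x,y,z).
\end{equation}
\end{prop}
\begin{proof}
Let $b,c\in M(G)$ and $k=[b^\rho,c^{\rho^2}]$.  By (T2), $k$ acts on
$M(G)$ as $[L_b,R_c]$, and so it fixes every element of the subgroup of
the loop generated by $b$ and $c$.  Since it fixes~1, we have
$k^\sigma=k$, and so $k$ commutes in $G$ with $b$, $c$ and $b\cdot c$.
Hence it commutes with $(bc)^{-1}(b\cdot c)=[c,b^{-\rho^2}]$.
Lemma~\ref{lem:linearize} gives $a(x,y,x)=0$ and
$[\kappa_1,\kappa_2]=0$.  Thus $a$ is alternating.  Applying $\sigma$
gives $[\kappa_1,\kappa_3]=0$, so $a(x,y,x\circ y)=0$.  Linearizing in
$y$ gives the first equality of \eqref{eq:malcev}.

Next, $t(x)=2x_2+x_1$, $[x_1,\kappa_1]=0$ and
$(x\circ y)_3=[x_1-x_2,y_3]$.  Therefore
\[
[t(x),\kappa(x,y)]=2[x_2,[x_2,y_3]]=-2\kappa(x,x\circ y).
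\]
It follows that
$x\circ a(x,y,z)=-2a(x,x\circ y,z)+a(x,y,x\circ z)$, which gives the
second equality.
\end{proof}

\begin{lem}\label{lem:generation}
Let $\f m'$ be the smallest subspace of $\f m$ that contains $X$ and is
closed under $\circ$ and $a$.  Then $\f m'$ is the intersection of
$\f m$ with the ordinary subalgebra $L'$ generated by $L_1$.  The space
$\f m$ is spanned by the $p^j$-th powers of a homogeneous basis of
$\f m'$.
\end{lem}
\begin{proof}
Clearly $\f m'\subseteq L'$.  Let $U$ be the span of the images under
$S$ of $\f m'$ and of $\kappa(\f m',\f m')$.  Let $x,y,z\in\f m'$ and
$\kappa_1=\kappa(x,y)$.  Then $[z,y_i]\in U$, and
$[z,\kappa_3-\kappa_2]=[z,x\circ y]\in U$.  Also $[z,\kappa_1]$ and
$[z,\kappa_2+\kappa_3]$ lie in $\f m'$, by \eqref{eq:bracket}.  So $U$
is normalized by $\f m'$ and its images, and $U=L'$.  Since
$(1-\sigma)U=\f m'$, the first assertion holds.  For the second, apply
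(L1) to a homogeneous basis of $L'$ made of eigenvectors of $\sigma$.
\end{proof}

Let $\f l_1=\f m+[\f m,\f m]$, which is an ideal of $L$, and let
$\f l_2,\f l_3$ be its images under $\rho,\rho^2$.  Let $\f c_i$ be the
centralizer of $\f l_i$, and put $\f c=\f c_1+\f c_2+\f c_3$.  This is
a graded $S$-invariant ideal.  Finally, let $I$ be the smallest
subspace of $\f m$ that contains all values of $a$ and is invariant
under all $\Lambda_x$.

\begin{prop}\label{prop:kleinfeldodd}
If $n\in\f c\cap\f m$, then $a(n,\f m,\f m)=0$ and $n\circ I=0$.  For
all $x,y\in\f m$, the ideal $\f c$ contains
\[
u(x,y)=(\Lambda_xy)\circ(\Lambda_x^3y).
\]
\end{prop}
\begin{proof}
We have $\kappa(y,z)\in\f l_2\cap\f l_3$.  So $I$ lies in the ideal
$\f l_1\cap\f l_2\cap\f l_3$, which $\f c$ centralizes, and
$n\circ I=0$.  Also, $a(y,z,n)=0$ for $n\in(\f c_2+\f c_3)\cap\f m$.
If $n\in\f c_1\cap\f m$, then \eqref{eq:bracket} gives
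$\kappa_2+\kappa_3=0$ for $\kappa_1=\kappa(n,y)$.  Together with its
images under $\rho$, this forces $\kappa_1=0$.  As $\f c_1$ and
$\f c_2+\f c_3$ are $\sigma$-invariant, the first assertion follows.

Let $\kappa_1=\kappa(x,y)$ and $\kappa_1'=\kappa(x,\Lambda_x^2y)$, with
images $\kappa_i$ and $\kappa_i'$ as before.  If $\kappa_1$ acts on
$\f m$ as $A$, then by \eqref{eq:malcev}, $\kappa'_1$ acts as
$A\Lambda_x^2=\Lambda_x^2A$.  These operators commute, so
$c=[\kappa_1,\kappa_1']\in\f c_1$.

By \eqref{eq:malcev} again, $\kappa_1$ commutes with
$\Lambda_x^3y=\kappa_3'-\kappa_2'$, and $\kappa'_1$ commutes with
$\Lambda_xy=\kappa_3-\kappa_2$.  These two relations and their images
under $\rho$ give
\[
[\kappa_2,\kappa_3']=[\kappa_2,\kappa_1']=[\kappa_3,\kappa_1']
=[\kappa_3,\kappa_2'].
\]
Hence
\[
u(x,y)=[2\kappa_1-\kappa_2-\kappa_3,\ \kappa_3'-\kappa_2']
=[\kappa_2,\kappa_2']-[\kappa_3,\kappa_3']=c^\rho-c^{\rho^2},
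\]
which lies in $\f c$.
\end{proof}

\section{A nilpotence theorem}
\label{sect:nilpotence}

\begin{thm}\label{thm:nilpotence}
Let $\f n$ be a graded $S$-invariant ideal of $L$ that contains $\f c$.
Suppose that for each homogeneous $x\in\f m$ we have
$x^{[p^j]}\in\f n$ for all large $j$.  Then $\f m_k\subseteq\f n$ for
all large $k$.
\end{thm}

By Lemma~\ref{lem:generation}, it suffices to show that the image of
$\f m'$ in $L/\f n$ is finite-dimensional.  Two facts are available
modulo $\f n$.  The identity $u=0$ holds, and it is nontrivial as an
identity of Lie algebras.  Also $\ad t(x)$ is nilpotent for homogeneous
$x\in\f m$, because
\begin{equation}\label{eq:tpower}
t(x)^{[p^j]}=t(x^{[p^j]}).
\end{equation}

\begin{proof}[Proof for $p>3$]
Here we follow the scheme of \cite[\S5]{GSZ}.  By \eqref{eq:tt}, the
Jacobian of $\circ$ is $6a$, so \eqref{eq:malcev} says that $\f m'$ is
a Malcev algebra, generated by $X$.  We use two theorems of
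Filippov~\cite{Fi1,Fi2} for characteristic $p>3$, both quoted in
\cite[\S5]{GSZ}.  First, a finitely generated solvable Malcev algebra
is nilpotent if all its Lie homomorphic images are.  Second, the
central closure of a prime non-Lie Malcev algebra is the
7-dimensional algebra of trace zero elements of an octonion algebra.

Suppose that the image of $\f m'$ has a just infinite quotient $B$.  By
Theorem~\ref{thm:Z}, the largest Lie quotient of $B$ is nilpotent, so
$B$ is not Lie.  If two nonzero ideals of $B$ have product zero, then
so do their ideals of leading terms, and so $B$ has an abelian ideal of
finite codimension.  Then $B$ is solvable, hence nilpotent, which is a
contradiction.

So $B$ is prime, and it spans the 7-dimensional algebra.  Let $N$ be
the norm form, with $N(x,x)=N(x)$.  Then $\Lambda_x^3=-4N(x)\Lambda_x$
and $N(x\circ y)=4(N(x)N(y)-N(x,y)^2)$.  For homogeneous $x$ and $y$,
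the operators $\Lambda_x$, $\Lambda_y$ and $\Lambda_{x\circ y}$ are
nilpotent, so $N(x,y)=0$.  This contradicts the nondegeneracy of $N$.
\end{proof}

For $p=3$ we need two lemmas.  The first transfers an identity from
commutative Moufang loops.  Let $f(y_1,\dots,y_5)$ be the full
linearization of $[[x,y],[[x,y],z]]$; in this lemma, subscripts are
only labels.

\begin{lem}\label{lem:transfer}
Let $p=3$, and let $y_1,\dots,y_5\in\f m$ be homogeneous.  Then
$\ad f(y_1,\dots,y_5)$ is a linear combination of products of five
operators, one for each $i$, each equal to $\ad y_i$ or $\ad t(y_i)$,
with at least one of the second kind.
\end{lem}
\begin{proof}
In the free group with triality on $\gamma_1,\dots,\gamma_5$, put
$\xi_i=[\gamma_i,\sigma]$ and $\eta_i=\xi_i^{-1}\xi_i^\rho$.  Let
$\Phi$ be the subgroup generated by these elements, and $K$ the normal
closure in $\Phi$ of the $\eta_i$ and $\xi_i^3$.  Since
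$\eta_i^\rho=\eta_i^{-2}\xi_i^{-3}$ and $\eta_i^\sigma=\xi_i^3\eta_i$,
the subgroup $K$ is $S$-invariant.  As $\rho$ acts trivially on
$\Phi/K$, the loop $M(\Phi/K)$ is commutative of exponent~3.

We claim that $[[x,y],[[x,y],z]]=0$ for all $x,y,z$ of degree~1 in
$L(\Phi/K)$.  By (T3), the odd part of the Lie algebra
generated by $x,y,z$ has order at most that of the loop generated by
lifts of a basis of their span.  By (M4), its dimension is at most~4 if
$x,y,z$ are independent, and at most the dimension of their span
otherwise.  A nonzero component of degree~5 would require a nonzero
component of degree~3 as well, so the claim holds.

Put $\alpha_i=\xi_i-1$ and $\beta_i=\eta_i-1$ in $\F_3\Phi$.  By the
claim, $f(\alpha_1,\dots,\alpha_5)$ lies in the sum of $\omega^6$ and
the ideal generated by the $\beta_i$ and $\alpha_i^3$.  So modulo any
given power $\omega^n$, it is a combination of monomials in the
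$\alpha_i,\beta_i$, each of which has length at least~6 or contains
some $\beta_i$ or $\alpha_i^3$.  Apply $\prod_i(1-\epsilon_i)$, where
$\epsilon_i$ is the endomorphism that kills $\gamma_i$ and fixes the
other $\gamma_j$.  This fixes $f(\alpha_1,\dots,\alpha_5)$ and removes
exactly the monomials in which some index is missing.  Each remaining
monomial is longer than~5, or involves each index once and contains
some $\beta_i$.

Now take $n$ greater than the sum of the degrees of the $y_i$, and send
$\xi_i$ to an element of $M(G)$ representing $y_i$.  Then $\eta_i$
represents $y_i^\rho-y_i=-t(y_i)$.  Taking leading terms gives an
identity in the restricted enveloping algebra of $L$, which we let act
on $L$.
\end{proof}

The second lemma is a Lie analogue of the Bruck--Slaby theorem
\cite[Ch.\ VIII]{Br} that finitely generated commutative Moufang loops
are nilpotent.

\begin{lem}\label{lem:slaby}
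Let $R$ be a graded Lie algebra of characteristic $3$ generated by the
finite-dimensional component $R_1$, with odd part $R^-$.  Suppose that
the identities $[[x,y],y]=0$ and $[[x,y],[[x,y],z]]=0$ hold for all
$x,y,z\in R^-$.  Then $R$ is nilpotent.
\end{lem}
\begin{proof}
Suppose not.  We may assume that the field is infinite and that $R$ is
just infinite.  Then $R$ has trivial center, so the even part
$R^+=[R^-,R^-]$ acts faithfully on $R^-$.

The triple product $[[x,y],z]$ on $R^-$ is alternating.  Fix
$x\in R^-$ and put $y*z=[[x,y],z]$.  Since $\ad[x,y]$ is a derivation
of $R$ that kills $x$, the product $*$ is a Lie bracket on $R^-$.  It
is 2-Engel by hypothesis, and hence nilpotent of class at most~3.  Put
$C=R^-*R^-=[R^+,x]$.  Then
\[
(\ad x)R=[x,R^-]+C,\qquad (\ad x)^2R=[x,C],\qquad (\ad x)^3=0.
\]
For $c\in C$, the element $[x,c]$ commutes with $C$, as $C*C=0$.  It
also commutes with $[x,y]$ for $y\in R^-$, because
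$[[x,c],[x,y]]=[x,c*y]$ acts trivially on $R^-$.  So
$[(\ad x)^2R,(\ad x)R]=0$.  It follows that
$1+\lambda\ad x+\frac12\lambda^2(\ad x)^2$ is an automorphism for every
scalar $\lambda$.  The span $\Sigma$ of the sandwiches of $R$ is
invariant under these automorphisms and under those defined by the
grading.  Hence $\Sigma$ is a graded ideal.

We claim that $\Sigma\ne0$.  Take $x\ne0$ in $R^-$.  If $[x,C]=0$, then
$x$ is a sandwich.  Otherwise take $e=[x,c]\ne0$ with $c\in C$, and let
$E$ be its action on $R^-$.  By hypothesis $E^2=0$.  If $\delta\in R^+$
acts on $R^-$ as $\Delta$, then $(\ad e)^2\delta$ acts as
$-2E\Delta E=-2E[\Delta,E]$.  Now
\[
[\delta,e]=[c',c]+[x,[\delta,c]],\qquad c'=[\delta,x]\in C.
\]
The product of $E$ with the action of $[x,[\delta,c]]$ vanishes,
because $*$ has class at most~3.  By the linearized hypothesis, $[c,x]$
and $[c,c']$ anticommute on $R^-$.  So their product is half the action
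of $[[c,x],[c,c']]=-[c,c*c']=0$.  Thus $(\ad e)^2=0$, which proves the
claim.

So $\Sigma$ contains the ideal $R_{\ge k}=U(R)R_k$ for some $k$.  The
algebra $R$ is spanned by homogeneous elements $x$ and $[x,y]$ with
$x,y\in R^-$, and these are ad-nilpotent.  By the
Poincar\'e--Birkhoff--Witt theorem, $U(R)R_k=U(R_{\ge k})B$ for a
finite-dimensional subspace $B$ of $R_{\ge k}$.  So $R_{\ge k}$ lies in
a subalgebra generated by finitely many sandwiches.  By
Theorem~\ref{thm:KZ} it is finite-dimensional, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nilpotence} for $p=3$]
We work in $L/\f n$, without changing notation.  By \eqref{eq:tt},
$t(x\circ y)=[t(x),t(y)]$, so $t(\f m)$ is a Lie subalgebra satisfying
$u=0$.  By Theorem~\ref{thm:Z}, the subalgebra $\f t$ generated by
$t(X)$ is finite-dimensional.  Hence so is $Y=X+[\f t,X]\subseteq\f m$.
We have $t(Y)\subseteq\f t$.  Since $[t(x),y]=-[t(y),x]$ for $x\in X$
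and $y\in Y$, we also have $[\f t,Y]\subseteq Y$.

Let $\f l$ be the subalgebra generated by $Y$.  Then $\f l+\f t$ is a
subalgebra containing $L_1=X+t(X)$, so $\f m'\subseteq\f l$.  It is
enough to show that $\f l$ is finite-dimensional.

Let $\f l^{(j)}$ be the span of the commutators of length at most $j$
in elements of $Y$.  It is invariant under $\f t$.  If
$x\in\f l^{(i)}\cap\f m$ and $y\in Y$, then
$[t(x),y]=-[t(y),x]\in\f l^{(i)}$.  Therefore
\begin{equation}\label{eq:drop}
[t(x),\f l^{(j)}]\subseteq\f l^{(i+j-1)},\qquad\text{while}\qquad
[x,\f l^{(j)}]\subseteq\f l^{(i+j)}.
\end{equation}
Let $R=\bigoplus\f l^{(j)}/\f l^{(j-1)}$.  It is generated by $R_1=Y$,
and its odd part is represented by elements of $\f m$.  By
\eqref{eq:bracket},
\[
[[x,y],z]+[[x,z],y]=(x\circ y)\circ z+(x\circ z)\circ y .
\]
So \eqref{eq:drop} shows that $R$ satisfies the first identity of
Lemma~\ref{lem:slaby}.  By Lemma~\ref{lem:transfer} and
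\eqref{eq:drop}, it satisfies the second modulo its center.  Hence $R$
is nilpotent, and $\f l$ is finite-dimensional.
\end{proof}

\section{Associators in Moufang $p$-loops, $p$ odd}
\label{sect:odd}

The tangent algebra of $Q$ need not detect all of $Q^*$.  We correct
this by attaching a free group to $Q$.  This leaves the associator
subloop unchanged and makes it visible in the tangent algebra.

\begin{proof}[{\bf Proof of Main Theorem \ref{main:virtual} for odd $p$}]
Let $q_1,\dots,q_m$ generate $Q$.  By (T4), $Q$ embeds in $M(G_0)$,
where $G_0$ is a Cartesian product of finite $p$-groups with triality.
Let $F$ be the free group on $f_1,\dots,f_m$.  Make $F^3$ a group with
triality, with $\sigma$ exchanging the last two coordinates and
$(f,g,h)^\rho=(g,h,f)$.  Then $f\mapsto(1,f,f^{-1})$ is an isomorphism
$F\to M(F^3)$.

Let $G\le G_0\times F^3$ be generated by the elements
$(q_i,(1,f_i,f_i^{-1}))$ and their images under $\rho$.  This group is
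residually a finite $p$-group.  By (T3), $M(G)$ is the subloop of
$Q\times F$ generated by the $(q_i,f_i)$.  Let $K$ and $Z$ be the
kernels of the projections of $G$ to $G_0$ and to $F^3$.  The
associator subloop of $M(G)$ lies in $M(Z)$ and maps onto $Q^*$.  So it
suffices to show that $M(Z)$ is finite.

We use the notation of Section~\ref{sect:tangent}.  Let $\f k$ and
$\f z$ be the restricted ideals of $L$ spanned by the leading terms of
elements of $K$ and $Z$.  Since $K\cap Z=1$, we have $[\f k,\f z]=0$.
For $b,c,d\in M(G)$, the element $[[b^\rho,c^{\rho^2}],d]$ lies in $Z$,
and it is trivial if $d\in K$.  Therefore $I\subseteq\f z$, and every
$n\in\f k\cap\f m$ satisfies $a(n,\f m,\f m)=0$ and $n\circ I=0$.  By
Proposition~\ref{prop:kleinfeldodd}, the same holds for all
$n\in\f n\cap\f m$, where $\f n=\f c+\f k$.

Since $Q$ is a $p$-loop, each element of $M(G)$ has a $p^j$-th power in
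$K$.  So Theorem~\ref{thm:nilpotence} applies, and there is $k$ with
$\f m_j\subseteq\f n$ for all $j\ge k$.  By \eqref{eq:tpower},
$\Lambda_x$ is nilpotent on $I$ for each homogeneous $x\in\f m$.

We show that $I$ is finite-dimensional.  Let $I^+$ be the sum of its
components of degree at least $k$.  As $I^+\subseteq\f n$, all
$\kappa(x,y)$ act trivially on $I^+$.  So by \eqref{eq:tt} the
operators $\Lambda_x$ on $I^+$ form a Lie algebra.  It is
finite-dimensional, because $\Lambda_xI=0$ when $x$ has degree at least
$k$.  Nonzero homogeneous values of $a$ have degree less than $3k$, so
$I^+$ is generated under these operators by its components of degree
less than $3k$.  By (L2), $I^+$ is finite-dimensional, and so is $I$.

Projection to the second coordinate of $F^3$ induces a homomorphism
$\pi:L\to L(F)$ that kills $\f z$.  For $x\in\f m$ we have
$\pi(x_2)=-\pi(x)$ and $\pi(x_3)=0$, so
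$\pi(x\circ y)=-[\pi(x),\pi(y)]$.  By \eqref{eq:tt},
$\f m'/(\f m'\cap I)$ is an $m$-generated Lie algebra under $\circ$.
The map $-\pi$ sends its generators to free generators of a free Lie
algebra, and so it is an isomorphism onto that algebra.  The $p^j$-th
powers of a basis of this free Lie algebra are linearly independent in
$L(F)$.  By Lemma~\ref{lem:generation}, $\f z\cap\f m$ is therefore
spanned by $p^j$-th powers of a homogeneous basis of $\f m'\cap I$.
These basis elements are represented by elements of $M(Z)$, which have
finite order.  Hence $\f z\cap\f m$ is finite-dimensional.

It follows that $M(Z)\cap G_j=1$ for large $j$.  Thus $M(Z)$ embeds in
the finite loop $M(G/G_j)$, and $Q^*$ is finite.  Finally, choose a
normal subloop $A$ of finite index in $Q$ with $A\cap Q^*=1$.  Then
$(A,Q,Q)\subseteq A\cap Q^*=1$, so $A$ lies in the nucleus.
\end{proof}

\section{Local finiteness}
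\label{sect:local}

\begin{proof}[{\bf Proof of Main Theorem \ref{main:local}}]
Let $Q$ be a finitely generated, residually finite Moufang $p$-loop
whose associative subloops are locally finite.  We must show that $Q$
is finite.  Put $P=Q$ if $p$ is odd and $P=Q^2$ if $p=2$.  By Main
Theorem~\ref{main:virtual}, $P^*$ is finite, and a normal subloop $A$
of finite index in $P$ embeds in the group $P/P^*$.  Since $A$ is
locally finite, so is $P/P^*$.  Hence finitely generated subloops of
$P$ are finite.  This settles the case of odd $p$.

For $p=2$, let $Y$ be a finite set containing representatives of all
elements of $Q_k/Q_{k+1}$ for $k<k_0$.  Commutators and squares are
well-defined operations on $\bigoplus Q_k/Q_{k+1}$.  So by
Theorem~\ref{thm:squares}, the finite subloop $\gen{Y}$ maps onto
$P/Q_k$ for every $k$.  As $\bigcap Q_k=1$, the loop $P$ is finite, and
so is $Q$.  The converse implication is trivial.

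For (1), the closure of a subgroup is a periodic pro-$p$ group, and so
it is locally finite by~\cite{Z3}.  For (2), a finitely generated
subgroup is a residually finite $p$-group whose pro-$p$ completion
satisfies a nontrivial law, and so it is finite
by~\cite[Thm.\ 1.3]{Z4}.  For (3), apply (2) to the largest residually
finite quotient of the free $m$-generated Moufang loop of
exponent~$p^n$.
\end{proof}

\begin{cor}
A finitely generated periodic Moufang loop that is residually finite
and nilpotent (that is, residually a finite centrally nilpotent loop)
has an associative normal subloop of finite index.
\end{cor}
\begin{proof}
A finite centrally nilpotent Moufang loop is a direct product of
$p$-loops~\cite{GW}, and only primes dividing the orders of the
generators occur.  So the given loop is a subdirect product of finitely
many loops to which Main Theorem~\ref{main:virtual} applies.
\end{proof}

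\begin{exmp}\label{exmp:chein}
Let $B$ be Grigorchuk's 2-group, and let $Q=M(B,2)$ be its Chein
double~\cite{Ch}.  Then $Q$ is a finitely generated, residually finite
Moufang 2-loop.  Its associator subloop is the infinite group $[B,B]$,
and its nucleus is the center of $B$, which is trivial.  So part (1) of
Main Theorem~\ref{main:virtual} fails for $p=2$.
\end{exmp}

\begin{exmp}\label{exmp:octonion}
In the split octonions over the integers, choose $u,v,w$ with square
zero and $(uv)w\ne u(vw)$.  The units $1+pu$, $1+pv$, $1+pw$ generate a
Moufang loop that is residually a finite $p$-loop.  Their $n$th powers
are $1+npu$, $1+npv$, $1+npw$, and these do not associate for any
$n\ge1$.  So Main Theorem~\ref{main:virtual} fails without periodicity.
\end{exmp}

\begin{rem}
Two natural extensions are not proved here.  We do not know whether
Main Theorem~\ref{main:virtual} holds for all finitely generated,
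residually finite periodic Moufang loops.  Also, our arguments see only
finite quotients, so they do not decide whether Moufang loops of
exponent 4 or 6 are locally finite.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BZ} M. Bre\v{s}ar and K. Zhao, \emph{Biderivations and
commuting linear maps on Lie algebras}, J. Lie Theory \textbf{28}
(2018), 885--900.

\bibitem{Br} R. H. Bruck, \emph{A survey of binary systems}, Springer,
1958.

\bibitem{CK} N. Cantarini and V. G. Kac, \emph{Classification of simple
linearly compact $n$-Lie superalgebras}, Comm. Math. Phys.
\textbf{298} (2010), 833--853.

\bibitem{Ch} O. Chein, \emph{Moufang loops of small order. I}, Trans.
Amer. Math. Soc. \textbf{188} (1974), 31--51.

\bibitem{DDMS} J. D. Dixon, M. P. F. du Sautoy, A. Mann and D. Segal,
\emph{Analytic pro-$p$ groups}, 2nd ed., Cambridge Univ. Press, 1999.

\bibitem{Do} S. Doro, \emph{Simple Moufang loops}, Math. Proc.
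Cambridge Philos. Soc. \textbf{83} (1978), 377--392.

\bibitem{Fi1} V. T. Filippov, \emph{On Engel Mal'tsev algebras},
Algebra i Logika \textbf{15} (1976), 89--109.

\bibitem{Fi2} V. T. Filippov, \emph{Mal'tsev algebras}, Algebra i
Logika \textbf{16} (1977), 101--108.

\bibitem{Gl} G. Glauberman, \emph{On loops of odd order. II}, J.
Algebra \textbf{8} (1968), 393--414.

\bibitem{GW} G. Glauberman and C. R. B. Wright, \emph{Nilpotence of
finite Moufang 2-loops}, J. Algebra \textbf{8} (1968), 415--417.

\bibitem{Go} E. S. Golod, \emph{On nil-algebras and finitely
approximable $p$-groups}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{28}
(1964), 273--276.

\bibitem{Grig} R. I. Grigorchuk, \emph{On Burnside's problem on
periodic groups}, Funct. Anal. Appl. \textbf{14} (1980), 41--43.

\bibitem{Gr} A. N. Grishkov, \emph{The weak Burnside problem for
Moufang loops of prime period}, Dokl. Akad. Nauk SSSR \textbf{285}
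(1985), 534--536.

\bibitem{GSZ} A. Grishkov, L. Sabinina and E. Zelmanov, \emph{The
restricted Burnside problem for Moufang loops}, Math. Proc. Cambridge
Philos. Soc. \textbf{173} (2022), 201--211; arXiv:2005.11824.

\bibitem{GZ} A. N. Grishkov and A. V. Zavarnitsine, \emph{Sylow's
theorem for Moufang loops}, J. Algebra \textbf{321} (2009), 1813--1825.

\bibitem{Hi} G. Higman, \emph{Lie ring methods in the theory of finite
nilpotent groups}, Proc. Internat. Congress Math. 1958, Cambridge Univ.
Press, 1960, 307--312.

\bibitem{Hsu} T. Hsu, \emph{Class 2 Moufang loops, small Frattini
Moufang loops, and code loops}, arXiv preprint, 1996; see also
\emph{Moufang loops of class 2 and cubic forms}, Math. Proc. Cambridge
Philos. Soc. \textbf{128} (2000), 197--222.

\bibitem{Kl} E. Kleinfeld, \emph{Simple alternative rings}, Ann. of
Math. \textbf{58} (1953), 544--547.

\bibitem{KZ} A. I. Kostrikin and E. I. Zelmanov, \emph{A theorem on
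sandwich algebras}, Trudy Mat. Inst. Steklov. \textbf{183} (1990),
106--111.

\bibitem{Na} G. P. Nagy, \emph{Burnside problems for Moufang and Bol
loops of small exponent}, Acta Sci. Math. (Szeged) \textbf{67} (2001),
687--696.

\bibitem{Qu} D. Quillen, \emph{On the associated graded ring of a group
ring}, J. Algebra \textbf{10} (1968), 411--418.

\bibitem{Z1} E. I. Zelmanov, \emph{Solution of the restricted Burnside
problem for groups of odd exponent}, Math. USSR-Izv. \textbf{36}
(1991), 41--60.

\bibitem{Z2} E. I. Zelmanov, \emph{A solution of the restricted
Burnside problem for 2-groups}, Math. USSR-Sb. \textbf{72} (1992),
543--565.

\bibitem{Z3} E. I. Zelmanov, \emph{On periodic compact groups}, Israel
J. Math. \textbf{77} (1992), 83--95.

\bibitem{Z4} E. Zelmanov, \emph{Lie algebras and torsion groups with
identity}, J. Comb. Algebra \textbf{1} (2017), 289--340.

\end{thebibliography}

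\end{document}
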